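\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,nicefrac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\AST}{\texttt{AST}}
\newcommand{\PAST}{\texttt{PAST}}
\newcommand{\SAST}{\texttt{SAST}}
\newcommand{\edh}{\operatorname{edh}}
\newcommand{\edl}{\operatorname{edl}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\half}{\nicefrac{1}{2}}

\title{Deciding Almost-Sure Termination and Computing Exact Expected Runtimes of Probabilistic Program Schemes under Full Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
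In full rewriting, a strategy may copy a probabilistic subterm before evaluating it, or evaluate it before erasing it. This makes termination of probabilistic term rewrite systems (PTRSs) hard to analyze, and existing automatic techniques are incomplete or restrict duplication.
We solve the problem for first-order recursive program schemes with arbitrary nesting, duplication, and erasure. The worst-case expected runtime of every term equals its value under a least linear interpretation, and the same interpretation yields an exact criterion for almost-sure termination. Hence, almost-sure termination and finite expected runtime are decidable in polynomial space. This remains true if procedures branch on values computed by probabilistic pushdown automata.
We also show that almost-sure termination becomes undecidable if a single duplicated variable can be inspected, and that finite expected runtime on basic terms becomes undecidable if a single symbol has several rules.
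\end{abstract}

\section{Introduction}

\emph{Probabilistic programs} use random choices to control their execution. \emph{Probabilistic term rewrite systems} (PTRSs) \cite{BG05,ADY20} model such programs when they are recursive and operate on terms. The main questions about a PTRS are whether it terminates with probability~$1$ (\emph{almost-sure termination}, \AST), whether the expected number of steps from each term is bounded (\emph{strong} \AST, \SAST), and what this bound is.

For innermost rewriting, there are now powerful dependency pair (DP) frameworks for \AST{} \cite{KG-ADP} and for expected complexity \cite{KSG25}. Much less is known for \emph{full} rewriting, where every evaluation strategy is allowed. To see the difficulty, consider
\[
\sy k(x,y)\to\{1:\sy c(x,x)\},\qquad
\sy g\to\{\nicefrac25:\sy k(\sy g,\sy g),\ \nicefrac35:\bot\}.
\]
Under both innermost and outermost evaluation, a call of $\sy g$ causes $\nicefrac45$ further calls in expectation. So both strategies have finite expected runtime. But a strategy can also evaluate the second argument of $\sy k$ and then copy the first one. This causes $\nicefrac65$ further calls, and the system is not even \AST.

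In general, a strategy may evaluate an argument partially, observe the outcome, and then copy it. The copies are correlated, and pending calls may be nested to any depth. In this paper we determine the worst case over all such strategies for \emph{recursive program schemes}, the classical model of first-order recursion \cite{Cou90}. To our knowledge, this gives the first decision procedures for full rewriting with duplicating PTRSs.

\medskip\noindent\textbf{Related Work:}
Polynomial and matrix interpretations for \SAST{} were introduced in \cite{ADY20}. The DP framework of \cite{KSG25} infers upper bounds for innermost rewriting from basic terms, and names full rewriting and arbitrary start terms as future work. The transfer results from innermost to full rewriting in \cite{KG25}, as well as the DP framework for full \AST{} in \cite{KG-ADP}, restrict duplication. Techniques to disprove \AST{} by embedding random walks appear in \cite{KNSG26}. The automatic methods in these papers are sufficient criteria.

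Without probabilities, termination is decidable for ground systems \cite{HL78} and for orthogonal growing systems \cite{NT02}, which include program schemes. Longest reductions are obtained by evaluating the arguments that would be erased and postponing the others \cite{Kha94}. Exact reduction lengths were expressed by interpretations in \cite{dV87}. Thm.~\ref{thm:runtime} is a probabilistic counterpart of these two ideas.

If all defined symbols are constants, a scheme is a multi-type branching process, and our criterion for \AST{} is the classical extinction criterion \cite{Har63}. \AST{} and finite expected runtime are also decidable for probabilistic pushdown automata \cite{EKM06,EY09,EKM05,WK23}, whereas termination problems for their non-deterministic variant are undecidable \cite{EY15}. For probabilistic higher-order schemes under call-by-name, \AST{} is undecidable from order~2 \cite{KDG20}. It is decidable for fragments that bound the use of arguments \cite{LMO22,DFP26}. We impose no such bound on first-order arguments, and we do not fix a strategy.

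\medskip\noindent\textbf{Main Results of the Paper:}
\begin{itemize}
\item We give an exact formula for the worst-case expected runtime of every term of a scheme (Thm.~\ref{thm:runtime}). In particular, linear interpretations over the reals are complete for \SAST{} of finite schemes.
\item We characterize \AST{} of finite schemes, including critical recursion and arguments with infinitely many expected copies (Thm.~\ref{thm:ast}).
\item We decide \AST{} and \SAST{} in polynomial space for a class that contains both finite schemes and probabilistic pushdown automata (Thm.~\ref{thm:decide}).
\item We show that two small extensions are undecidable (Thm.~\ref{thm:dup} and~\ref{thm:choice}).
\end{itemize}

\noindent\textbf{Structure:}
Sect.~\ref{sec:prelim} introduces PTRSs and schemes. Sect.~\ref{sec:runtime} treats expected runtimes and Sect.~\ref{sec:ast} treats \AST{} and the decision procedure. Sect.~\ref{sec:limits} contains the undecidability results. All proofs are in App.~\ref{app}.

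\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic Rewriting}

We use the standard notation for terms, positions, and substitutions \cite{BN98}. A PTRS $\R$ is a set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where $\ell$ is not a variable, all variables of the \emph{outcomes} $r_j$ occur in $\ell$, and the $p_j>0$ add up to~$1$. If $t|_\pi=\ell\sigma$, then $t\to\{p_1:t[r_1\sigma]_\pi,\dots,p_k:t[r_k\sigma]_\pi\}$ is a \emph{step}. There is no restriction on $\pi$. It is an \emph{$f$-step} if $f$ is the root of $\ell$.

Roots of left-hand sides are \emph{defined symbols}, and all other symbols are \emph{constructors}. A term is \emph{basic} if its root is its only defined symbol.

A \emph{rewrite sequence tree} (RST) is a possibly infinite tree of terms in which the children of each inner node are the results of one step. Leaves need not be normal forms. Following the probabilities from the root gives a random \emph{run} $X_0,X_1,\dots$ with $T\in\mathbb N\cup\{\infty\}$ steps. The \emph{expected derivation length} $\edl$ of the tree is the expected value of $T$.

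\begin{definition}[$\edh$, \AST, \SAST]
The \emph{expected derivation height} $\edh(t)$ is the supremum of $\edl$ over all RSTs with root $t$. A term $t$ is \SAST{} if $\edh(t)<\infty$. It is \AST{} if $\Pb(T<\infty)=1$ in every RST with root $t$. A PTRS is \AST{} or \SAST{} (\emph{on basic terms}) if all (basic) terms are.
\end{definition}

For finite PTRSs with a symbol of arity at least~2, \SAST{} coincides with positive almost-sure termination (\PAST) \cite{KG25}. So we do not treat \PAST{} separately.

\subsection{Program Schemes}

\begin{definition}[Scheme]
A \emph{scheme} is a PTRS over a countable signature in which every defined symbol $f$ has exactly one rule, and this rule has the form
\[
f(x_1,\dots,x_n)\to\{p_1:r_1,\dots,p_k:r_k\}
\]
with pairwise different variables $x_i$. A scheme is \emph{finite} if its signature is finite.
\end{definition}

There is no condition on the outcomes $r_j$. We assume a constructor constant $\bot$ and write $f(\vec\bot)$ for $f(\bot,\dots,\bot)$. Since no rule inspects its arguments, variables in start terms behave like $\bot$. So it suffices to consider ground start terms.

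\begin{example}[Leading Examples]
For $0<p<1$, consider the following schemes.
\[
\begin{array}{lll}
\R_1: & \sy k(x,y)\to\{1:\sy c(x,x)\} & \sy g\to\{p:\sy k(\sy g,\sy g),\ 1-p:\bot\}\\[3pt]
\R_2: & \sy d(x)\to\{\nicefrac18:\sy d(\sy d(x)),\ \nicefrac38:\sy c(x,x),\ \half:x\} & \sy g\to\{p:\sy d(\sy g),\ 1-p:\bot\}\\[3pt]
\R_3: & \sy e(x)\to\{\half:\sy e(\sy c(x,x)),\ \half:x\} & \sy g\to\{\half:\sy c(\sy g,\sy g),\ \half:\bot\}
\end{array}
\]
$\R_1$ combines duplication and erasure. In $\R_2$, the duplicating symbol has nested recursion. In $\R_3$, the expected number of copies made by $\sy e$ is infinite.
\end{example}

\section{Exact Expected Runtimes}\label{sec:runtime}

\subsection{Multiplicities and Certificates}

We compute in $[0,\infty]$ with $0\cdot\infty=0$ and compare vectors componentwise. The idea is to assign to every argument position a \emph{multiplicity}, which bounds how often the argument can be evaluated in expectation.

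\begin{definition}[Weights, Linear Interpretation]
Let $m_{f,i}\in[1,\infty]$ and $h_f\in[0,\infty]$ be given for all symbols $f$ and their argument positions $i$, where $m_{f,i}=1$ and $h_f=0$ for constructors.

The \emph{weight} of a position in a term is the product of the numbers $m_{f,i}$ along the path from the root to this position. For a symbol or variable $a$, let $\#^m_a(t)$ be the sum of the weights of all occurrences of $a$ in $t$. The \emph{linear interpretation} of $t$ is
\[
\I_{m,h}(t)=\sum\nolimits_f \#^m_f(t)\cdot h_f .
\]
\end{definition}

So $f$ is interpreted by the function $h_f+\sum_i m_{f,i}\,y_i$, and variables by~$0$.

\begin{definition}[Certificate]\label{def:cert}
For each rule $f(x_1,\dots,x_n)\to\{p_1:r_1,\dots,p_k:r_k\}$ of a scheme and each defined symbol $g$, let
\[
\Phi(m)_{f,i}=\max\Big\{1,\ \sum\nolimits_j p_j\,\#^m_{x_i}(r_j)\Big\},
\qquad
N^m_{f,g}=\sum\nolimits_j p_j\,\#^m_g(r_j).
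\]
Let $b$ assign a non-negative real cost to each defined symbol. Then $(m,h)$ is a \emph{$b$-certificate} if
\[
m\ge\Phi(m)\qquad\text{and}\qquad h\ge b+N^m h .
\]
We call it a \emph{runtime certificate} if $b=\mathbf 1$, and a \emph{potential} if $b=\mathbf 0$.
\end{definition}

The maximum in $\Phi$ reflects the two options for an argument: it can be evaluated once before the call, or it can be passed on unevaluated.

The map $(m,h)\mapsto(\Phi(m),\mathbf 1+N^mh)$ is monotonic and preserves suprema of increasing sequences. Hence, iterating it from $(\mathbf 1,\mathbf 0)$ converges to a least runtime certificate $(m^*,h^*)$. We write $m^{(0)}=\mathbf 1$ and $m^{(l+1)}=\Phi(m^{(l)})$ for the iterates, and we call $N=N^{m^*}$ the \emph{call matrix}.

\subsection{The Least Certificate Is Exact}

A strategy has far more options than the two just mentioned. Our first theorem states that they do not increase the expected runtime.

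\begin{theorem}[Exact Expected Runtime]\label{thm:runtime}
For every scheme and every term $t$, we have $\edh(t)=\I_{m^*,h^*}(t)$.
\end{theorem}

\begin{example}[Expected Runtimes]
For $\R_1$ we have $m^*_{\sy k,1}=2$, $m^*_{\sy k,2}=1$, and $h^*_{\sy k}=1$. Thus $N_{\sy g,\sy g}=3p$, and $\edh(\sy g)=(1+p)/(1-3p)$ if $p<\nicefrac13$.

For $\R_2$, the multiplicity of $\sy d$ is the least solution of $m=m^2/8+\nicefrac54$, which is $4-\sqrt6$. We obtain $h^*_{\sy d}=8/(3+\sqrt6)$ and $N_{\sy g,\sy g}=p\,(4-\sqrt6)$.

For $\R_3$ we have $h^*_{\sy e}=2$, $m^*_{\sy e,1}=\infty$, and $N_{\sy g,\sy g}=1$.
\end{example}

As schemes may be infinite, Thm.~\ref{thm:runtime} also covers recursion on evaluated data.

\begin{example}[Recursion on Data]
Consider the rules
\[
\sy{rep}(\sy 0,x)\to\{1:\bot\},\qquad
\sy{rep}(\sy s(y),x)\to\{\half:\sy c(x,\sy{rep}(y,x)),\ \half:\sy{rep}(y,x)\}.
\]
We regard $\sy{rep}(\sy s^n(\sy 0),\cdot)$ as one symbol for each $n$. Then for every term $t$ of the resulting scheme,
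\[
\edh(\sy{rep}(\sy s^n(\sy 0),t))=n+1+(1+n/2)\cdot\edh(t).
\]
\end{example}

A runtime certificate with finite entries is a monotonic linear interpretation under which every rule decreases by at least~$1$ in expectation. So the method of \cite{ADY20}, with real coefficients, is complete for finite schemes.

\begin{corollary}[Completeness of Linear Interpretations]\label{cor:linear}
A finite scheme is \SAST{} iff it has a runtime certificate with finite entries. In this case, the maximal expected derivation height of terms of size at most $n$ is in $O(n)$ if $m^*=\mathbf 1$, and in $2^{\Theta(n)}$ otherwise.
\end{corollary}

\section{Deciding Almost-Sure Termination}\label{sec:ast}

\subsection{The Termination Criterion}

For \AST, we need a qualitative condition in addition to the call matrix. It excludes rules like $\sy g\to\{1:\sy g\}$.

\begin{definition}[Rank, Exit, Call Graph]
Let $D_0=\varnothing$. Let $D_{l+1}$ contain the defined symbols whose rule has an outcome with defined symbols only from $D_l$. The \emph{rank} of $f$ is the least $l$ with $f\in D_l$, if it exists. In this case, we fix an outcome of $f$ whose defined symbols have smaller ranks and call it the \emph{exit} of $f$.

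The \emph{call graph} has an edge from $f$ to $g$ if the defined symbol $g$ occurs in an outcome of $f$. For a strongly connected component (SCC) $C$, possibly a single node without a loop, $N_C$ is the restriction of $N$ to $C\times C$.
\end{definition}

\begin{theorem}[Criterion for \AST]\label{thm:ast}
For a finite scheme $\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\R$ is \AST.
\item[(ii)] $\R$ is \AST{} on basic terms.
\item[(iii)] Every defined symbol has a rank, and for every SCC $C$, the matrix $N_C$ has finite entries and spectral radius at most~$1$.
\item[(iv)] Every defined symbol $f$ has a rank and a potential $(m,h)$ with $0<h_f<\infty$.
\end{enumerate}
A single term is \AST{} iff this holds for the part of $\R$ that is reachable from its symbols in the call graph.
\end{theorem}

Entries of $N$ between different SCCs may be infinite. So SCCs can be checked separately for \AST{} once the multiplicities are known.

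The proof has to overcome two obstacles. If the spectral radius exceeds~$1$, a strategy must exploit the recursion of a symbol and the multiplicities of its arguments \emph{at the same time}. If the spectral radius is exactly~$1$, a potential only gives a supermartingale, and its value need not change at a recursive step, because the loss of a call can be offset by copies of an argument. We handle this case by comparing the scheme with one in which recursive calls always take their exits.

\begin{example}[Almost-Sure Termination]
$\R_1$ is \AST{} iff $p\le\nicefrac13$, whereas the threshold for innermost and for outermost rewriting is $\half$. $\R_2$ is \AST{} iff $p\le(4+\sqrt6)/10$.

$\R_3$ is \AST. This includes the term $\sy e(\sy g)$, where a call with infinite expected runtime is copied infinitely often in expectation. But adding $\sy b\to\{p:\sy e(\sy b),\ 1-p:\bot\}$ destroys \AST{} for every $p>0$.
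\end{example}

\subsection{Schemes with Values}

Next, we allow procedures to branch on the result of a recursive probabilistic computation.

\begin{definition}[Scheme with Values]
Fix finite sets of \emph{values} (constants), unary \emph{value functions}, \emph{procedure symbols}, and further constructors. A \emph{value term} has the form $g_1(\dots g_l(v)\dots)$ with value functions $g_i$, a value $v$, and $l\ge0$. \emph{Program terms} are built from variables, the further constructors, and calls $f(D,u_1,\dots,u_n)$, where $f$ is a procedure symbol, $D$ is a value term, and the $u_i$ are program terms.

A \emph{scheme with values} has exactly one rule for each of the following left-hand sides:
\begin{itemize}
\item $g(v)$, for a value function $g$ and a value $v$. Its outcomes are value terms.
\item $f(v,x_1,\dots,x_n)$, for a procedure symbol $f$ and a value $v$. Its outcomes are program terms.
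\end{itemize}
Start terms are value terms or program terms.
\end{definition}

The rules for value functions are precisely probabilistic pushdown automata, with the value as state and the value functions as stack. Finite schemes are the special case with one value and no value functions.

Suppose that all terms $g(v)$ are \AST, and let $a_{D,v}$ be the probability that $D$ evaluates to $v$. We write $f_D(\vec u)$ for $f(D,\vec u)$. The finite scheme $\widehat\R$ consists of the rules for the symbols $f_v$ and, for every $f_D$ in a right-hand side where $D$ is not a value, the rule
\[
f_D(\vec x)\to\{a_{D,v}:f_v(\vec x)\mid a_{D,v}>0\}.
\]
Strategies for $\R$ can copy a partially evaluated $D$, which is impossible in $\widehat\R$. Nevertheless, the two systems have the same termination behavior.

\begin{theorem}[Value Removal]\label{thm:values}
Let $\R$ be a scheme with values.
\begin{enumerate}
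\item[(a)] $\R$ is \AST{} iff all terms $g(v)$ are \AST{} and $\widehat\R$ is \AST.
\item[(b)] $\R$ is \SAST{} (on basic terms) iff all terms $g(v)$ are \SAST{} and $\widehat\R$ is \SAST{} (on basic terms).
\end{enumerate}
\end{theorem}

\subsection{The Decision Procedure}

All conditions above ask for the existence of a certificate. So they can be expressed in the existential theory of the reals.

\begin{theorem}[Decidability]\label{thm:decide}
For schemes with values and rational probabilities, \AST, \SAST, and \SAST{} on basic terms are decidable in polynomial space. For finite schemes with rational probabilities, so is the question whether $\edh(t)\le q$ for a given term $t$ and a rational number $q$.
\end{theorem}

\section{Limits of Decidability}\label{sec:limits}

Our class has two essential restrictions: variables never stand for terms that are inspected by a rule, and every left-hand side has only one rule. We show that neither can simply be dropped. Both reductions use probabilistic automata, following ideas from \cite{EY15} and \cite{BT00}, respectively.

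If a duplicated term is inspected, the strategy can decide whether its two copies agree. This already simulates non-determinism.

\begin{theorem}[Inspecting a Duplicated Variable]\label{thm:dup}
It is undecidable whether a given constant is \AST{} for a finite, left-linear, non-overlapping PTRS in which all rules are ground, except for $\sy{dup}(x)\to\{1:\sy{eq}(x,x)\}$.
\end{theorem}

These systems are orthogonal and growing. So the decidability result of \cite{NT02} does not extend to probabilistic rewriting.

If a symbol has several rules, the strategy cannot maximize the multiplicities of its arguments independently.

\begin{theorem}[Choice between Rules]\label{thm:choice}
\SAST{} on basic terms is undecidable for finite PTRSs in which all left-hand sides have the form $f(x_1,\dots,x_n)$ and only one symbol has more than one rule. This holds even under the promise that either $\edh(t)\le6$ for all basic terms $t$, or $\edh(t)=\infty$ for some basic term $t$.
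\end{theorem}

\section{Conclusion}

For probabilistic program schemes, one least linear interpretation determines both the worst-case expected runtime and \AST{} under full rewriting. This yields decision procedures for arbitrary start terms and unrestricted duplication, also in combination with probabilistic pushdown automata.

The decision procedures do not cover general pattern matching on unbounded data, and we have not implemented them. We leave open whether \AST{} is decidable for the systems of Thm.~\ref{thm:choice}. It would also be interesting to use multiplicities in a processor of the DP framework of \cite{KSG25}.

\appendix
\section{Additional Theory and Proofs}\label{app}

App.~\ref{app:bounds} proves the upper and lower bounds given by linear interpretations. App.~\ref{app:ast} contains the lemmas on \AST. The theorems are proved in App.~\ref{app:proofs}.

We often use the following \emph{lifting} property of schemes. For every term $u$, an RST with root $t[\bot]_\pi$ yields an RST with root $t[u]_\pi$ and the same shape and probabilities. One simply carries $u$ along in place of this occurrence of $\bot$.

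\subsection{Upper and Lower Bounds}\label{app:bounds}

For $\I=\I_{m,h}$, a term $r$ with variables among $x_1,\dots,x_n$, and a substitution $\sigma$, the definition of weights gives
\begin{equation}\label{eq:subst}
\I(r\sigma)=\I(r)+\sum\nolimits_i\#^m_{x_i}(r)\cdot\I(x_i\sigma).
\end{equation}

\begin{lemma}[Upper Bound]\label{lem:upper}
Let $(m,h)$ be a $b$-certificate and $\I=\I_{m,h}$. Every $f$-step $t\to\{p_1:t_1,\dots,p_k:t_k\}$ satisfies $\I(t)\ge b_f+\sum_jp_j\I(t_j)$. Hence, in every RST with root $t$, the expected total cost is at most $\I(t)$. If $\I(t)<\infty$, then $\I(X_n)$ is a non-negative supermartingale.
\end{lemma}

\begin{proof}
For a root step on $f(u_1,\dots,u_n)$, the certificate inequalities give
\[
h_f+\sum_im_{f,i}\,\I(u_i)\ \ge\ b_f+\sum_jp_j\Big(\I(r_j)+\sum_i\#^m_{x_i}(r_j)\,\I(u_i)\Big).
\]
By \eqref{eq:subst}, this is the claim. For a step at a position $\pi$ of weight $w$, use $\I(t[u]_\pi)=\I(t[\bot]_\pi)+w\,\I(u)$ and $w\ge1$. The bound on the cost follows by summing over the first $n$ levels of the tree and letting $n\to\infty$.
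\end{proof}

The next lemma is used for expected runtimes and for probabilities of non-termination.

\begin{lemma}[Lower Bound]\label{lem:lower}
Let $J$ map ground terms to $[0,\infty]$ such that
\begin{itemize}
\item[(S)] $J(t)\ge J(t|_\pi)+J(t[\bot]_\pi)$ for all $t$ and $\pi$, and
\item[(R)] $J(t)\ge b_f+\sum_jp_jJ(t_j)$ for every $f$-step $t\to\{p_1:t_1,\dots,p_k:t_k\}$.
\end{itemize}
Let $0\le h^{(0)}_f\le J(f(\vec\bot))$ for all defined $f$, let $h^{(l+1)}=b+N^{m^{(l)}}h^{(l)}$, and let $\I_l=\I_{m^{(l)},h^{(l)}}$. Then $J(t)\ge\I_l(t)$ for all $t$ and $l$.
\end{lemma}

\begin{proof}
By induction on $l$, we show for all symbols $f$ and all ground terms $u_i$ that
\begin{equation}\label{eq:claim}
J(f(u_1,\dots,u_n))\ \ge\ h^{(l)}_f+\sum\nolimits_im^{(l)}_{f,i}\,J(u_i).
\end{equation}
By structural induction on $r$, \eqref{eq:claim} implies
\begin{equation}\label{eq:claim2}
J(r\sigma)\ \ge\ \I_l(r)+\sum\nolimits_i\#^{m^{(l)}}_{x_i}(r)\,J(x_i\sigma)
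\end{equation}
for all ground instances $r\sigma$, which proves the lemma.

For constructors and for $l=0$, we obtain \eqref{eq:claim} by applying (S) to each argument. For the step from $l$ to $l+1$, let $f$ be defined and let
\[
o_i=\sum\nolimits_jp_j\,\#^{m^{(l)}}_{x_i}(r_j),\qquad\text{so that}\qquad m^{(l+1)}_{f,i}=\max\{1,o_i\}.
\]
Let $x_i\sigma=\bot$ if $o_i<1$, and $x_i\sigma=u_i$ otherwise. Applying (S) to the arguments with $o_i<1$, then (R) at the root, and then \eqref{eq:claim2}, we get
\begin{align*}
J(f(\vec u))&\ge\sum_{o_i<1}J(u_i)+b_f+\sum_jp_jJ(r_j\sigma)\\
&\ge\sum_{o_i<1}J(u_i)+b_f+(N^{m^{(l)}}h^{(l)})_f+\sum_{o_i\ge1}o_i\,J(u_i).
\end{align*}
This is \eqref{eq:claim} for $l+1$.
\end{proof}

\subsection{Lemmas on Almost-Sure Termination}\label{app:ast}

Let $s_n(t)$ be the supremum of $\Pb(T\ge n)$ over all RSTs with root $t$. A term of a scheme allows only finitely many steps, so the supremum is attained by a tree of depth at most $n$. We have $s_0(t)=1$ and $s_n(t)\ge s_{n+1}(t)$. Moreover,
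\begin{equation}\label{eq:bellman}
s_{n+1}(t)\ge\sum\nolimits_jp_j\,s_n(t_j)\qquad\text{for every step }t\to\{p_1:t_1,\dots,p_k:t_k\}.
\end{equation}

\begin{lemma}[Survival Probabilities]\label{lem:survival}
The following holds for every scheme.
\begin{enumerate}
\item[(a)] A term $t$ is \AST{} iff $s_n(t)\to0$.
\item[(b)] If $\alpha=s_n(t|_\pi)$ and $\beta=s_n(t[\bot]_\pi)$, then $s_n(t)\ge\alpha+\beta-\alpha\beta$.
\item[(c)] Attach a term $Y$ to every node of an RST. Suppose that at each inner node, $Y$ is either unchanged in all children or is rewritten by a step with the probabilities of that node. If the term $Y_0$ at the root is \AST, then $Y$ is almost surely rewritten only finitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ``if'' direction is clear. Suppose that $s_n(t)\ge\varepsilon>0$ for all $n$. For each $n$, there is a finite and non-empty set of RSTs of depth at most $n$ with $\Pb(T\ge n)\ge\varepsilon$. Truncation maps the set for $n+1$ into the set for $n$. K\"onig's lemma yields one RST with $\Pb(T=\infty)\ge\varepsilon$.

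(b) First follow an optimal tree for $t|_\pi$. At its leaves of depth less than $n$, continue with the lifting of an optimal tree for $t[\bot]_\pi$.

(c) Fix $n$, and let $j$ count how often $Y$ has been rewritten. By \eqref{eq:bellman}, $s_{n-j}(Y)$ is a supermartingale when stopped at $j=n$. So $j$ reaches $n$ with probability at most $s_n(Y_0)$, which tends to $0$ by (a).
\end{proof}

To cover schemes with values as well, we prove the next two lemmas for certain infinite schemes. In a \emph{switch scheme}, the defined symbols are divided into finitely many \emph{procedures} and a set of \emph{switches}. The rule of a switch has the form $g(\vec x)\to\{p_1:g_1(\vec x),\dots,p_k:g_k(\vec x)\}$. We require that repeated switch steps almost surely lead to a procedure or a constructor. A finite scheme is a switch scheme without switches.

As in \cite{MMKK18}, the following proof combines a supermartingale with a progress bound on its sublevel sets. Here these sets contain arbitrarily large terms, and the progress bound comes from a second scheme.

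\begin{lemma}[Critical Recursion]\label{lem:critical}
Let $\R$ be a switch scheme in which every defined symbol has a rank. Let $f$ be a procedure and let $(m,h)$ be a potential with $0<h_f<\infty$. Then every RST with root $f(\vec\bot)$ almost surely has only finitely many $f$-steps.
\end{lemma}

\begin{proof}
We discard the symbols that are not reachable from $f$. As all weights are at least~$1$, the inequality $h\ge N^mh$ then implies that $h$ is finite everywhere. It also implies that if $h_g=0$, then $h$ vanishes on all symbols in the outcomes of $g$.

Let $C$ be the smallest set that contains all procedures $g$ with $h_g>0$ and, for each $g\in C$, all symbols $g'$ with $h_{g'}>0$ in the exit of $g$. The set $C$ is finite, since ranks decrease along exits. Let $p>0$ be the least probability of an exit of a symbol in $C$. Let $\R'$ result from $\R$ by giving every $g\in C$ its exit with probability~$1$.

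\smallskip\noindent\emph{1.\ A certificate for $\R'$.}
We define $(m',h')$ in three stages.

If $h_g=0$, let $m'_{g,i}=m_{g,i}$ and $h'_g=0$.

For $g\in C$ with exit $r$, define by induction on the rank
\[
m'_{g,i}=\max\{1,\#^{m'}_{x_i}(r)\},\qquad h'_g=1+\I_{m',h'}(r).
\]
This only refers to values that are already defined. We claim that $h'_g$ is finite, and that $m'_{g,i}$ is finite whenever $m_{g,i}$ is. By the induction hypothesis, every position of $r$ with finite $m$-weight has finite $m'$-weight. If $m_{g,i}<\infty$, then all occurrences of $x_i$ in $r$ have finite $m$-weight, because $m\ge\Phi(m)$. Since $h_g<\infty$, the same holds for all occurrences of symbols from $C$. The other symbols of $r$ have $h'=0$. This proves the claim.

As $C$ is finite and $h$ is positive on $C$, there is a $K>0$ with
\begin{equation}\label{eq:compare}
m'_{g,i}\le m_{g,i}+Kh_g\qquad\text{and}\qquad h'_g\le Kh_g
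\end{equation}
for all $g\in C$. The remaining symbols are switches, and we define $m'$ and $h'$ on them by equality in \eqref{eq:compare}. So \eqref{eq:compare} holds for all symbols.

Now $(m',h')$ is a $b$-certificate for $\R'$, where $b$ is $1$ on $C$ and $0$ elsewhere. For symbols with $h_g=0$, nothing has changed. For $g\in C$, the conditions hold by definition. For the remaining switches, they follow from \eqref{eq:compare} together with $m_{g,i}\ge\sum_jp_jm_{g_j,i}$ and $h_g\ge\sum_jp_jh_{g_j}$.

\smallskip\noindent\emph{2.\ Comparing the interpretations.}
Let $\I=\I_{m,h}$ and $\I'=\I_{m',h'}$, and let $\I(t)\le y<\infty$. By \eqref{eq:compare} and $m\ge\mathbf 1$, we have $m'_{g,i}\le m_{g,i}\,e^{Kh_g}$. The sum of $h_g$ over all symbol occurrences in $t$ is at most $y$. So the $m'$-weight of every position of $t$ is at most $e^{Ky}$ times its $m$-weight. Therefore,
\[
\I'(t)\le Ky\,e^{Ky}.
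\]

\smallskip\noindent\emph{3.\ A uniform progress bound.}
Consider an $\R$-RST whose root $t$ satisfies $\I(t)\le y$. Keeping only the exit at every $C$-step gives an $\R'$-RST. Let $L=\lceil2Kye^{Ky}\rceil$. By Lemma~\ref{lem:upper} and Markov's inequality, a run of this pruned tree has at most $L$ steps with symbols from $C$ with probability at least $\half$.

A finite path of the pruned tree with at most $L$ such steps has at least $p^L$ times the same probability in the original tree. We sum over the paths that end at depth $n$ or at an earlier leaf, and let $n\to\infty$. This shows that the original tree has at most $L$ steps with symbols from $C$ with probability at least $\delta(y)=p^L/2>0$.

\smallskip\noindent\emph{4.\ Conclusion.}
Now take an RST with root $f(\vec\bot)$. Let $E$ be the event that there are only finitely many $C$-steps. By Lemma~\ref{lem:upper}, $\I(X_n)$ is a non-negative supermartingale. So $y=\sup_n\I(X_n)$ is almost surely finite.

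By Step~3, the conditional probability of $E$ given the first $n$ steps is at least $\delta(\I(X_n))\ge\delta(y)$. By L\'evy's zero-one law \cite{Wil91}, it converges almost surely to the indicator of $E$. Hence $\Pb(E)=1$. Since $f\in C$, the lemma follows.
\end{proof}

\begin{lemma}[From Procedures to Terms]\label{lem:closure}
Let $\R$ be a switch scheme. Suppose that for every procedure $f$, every RST with root $f(\vec\bot)$ almost surely has only finitely many $f$-steps. Then $\R$ is \AST.
\end{lemma}

\begin{proof}
We use induction on the number of procedures.

Let $f$ be a procedure, and let $\R^-$ result from deleting its rule, so that $f$ becomes a constructor. Then $\R^-$ satisfies the assumption of the lemma and is \AST{} by the induction hypothesis. Take an $\R$-RST with root $f(\vec\bot)$ and one of its nodes. Cutting the subtree at this node before each $f$-step gives an $\R^-$-RST. So the infinite runs that pass this node and have no $f$-step afterwards form a null set. There are only countably many nodes, so $f(\vec\bot)$ is \AST. Since repeated switch steps end almost surely, $g(\vec\bot)$ is then \AST{} for all symbols $g$.

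It remains to show that $g(u_1,\dots,u_n)$ is \AST{} if all $u_i$ are. Every term in an RST with this root consists of a \emph{top part}, which is a reduct of $g(x_1,\dots,x_n)$, and of one reduct of $u_i$ at each occurrence of $x_i$ in the top part. Each step rewrites either the top part or one of these inner terms.

By Lemma~\ref{lem:survival}(c), there are almost surely only finitely many top steps. Now fix a node and cut its subtree before each top step. The node has finitely many inner terms. They are \AST, as they are reached from some $u_i$ with positive probability. By Lemma~\ref{lem:survival}(c), each of them is almost surely rewritten only finitely often in the cut tree. Taking the union over all nodes shows that infinite runs form a null set.
\end{proof}

\subsection{Proofs}\label{app:proofs}

\begin{proof}[Proof of Thm.~\ref{thm:runtime}]
Lemma~\ref{lem:upper} gives $\edh(t)\le\I_{m^*,h^*}(t)$.

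For the converse, we apply Lemma~\ref{lem:lower} with $J=\edh$, $b=\mathbf 1$, and $h^{(0)}=\mathbf 0$. Condition (R) is immediate. For (S), note that $\edh$ is already the supremum over finite RSTs. We first follow a finite RST for $t|_\pi$ and attach the lifting of a finite RST for $t[\bot]_\pi$ to each leaf. Then the two expected lengths add up. So $\edh(t)\ge\I_l(t)$ for all $l$, and $\I_l(t)$ increases to $\I_{m^*,h^*}(t)$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:linear}]
We have $\edh(f(\vec\bot))=h^*_f\ge1$ for every defined $f$. Nesting $f$ in its $i$-th argument $l$ times above $f(\vec\bot)$ gives a term of size $O(l)$ with expected derivation height at least $(m^*_{f,i})^l$. So \SAST{} implies that $m^*$ and $h^*$ are finite, and any entry $m^*_{f,i}>1$ gives an exponential lower bound.

Conversely, every runtime certificate bounds the expected derivation height of terms of size at most $n$ by $n\cdot\max h\cdot(\max m)^n$.
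\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:ast}]
The implication (i)$\Rightarrow$(ii) is trivial, and (iv)$\Rightarrow$(i) follows from Lemmas~\ref{lem:critical} and~\ref{lem:closure}.

\smallskip\noindent
(iii)$\Rightarrow$(iv): Let $C$ be the SCC of $f$. By the Perron--Frobenius theorem, there is a positive vector $h$ on $C$ with $N_Ch\le h$. We extend $h$ by $0$ on the other symbols reachable from $C$, and by $\infty$ on all remaining defined symbols. Then $(m^*,h)$ is a potential.

\smallskip\noindent
(ii)$\Rightarrow$(iii): If $f$ has no rank, then every outcome of $f$ contains a defined symbol without rank. Always rewriting such a symbol gives an RST with root $f(\vec\bot)$ that has no leaves.

Now suppose that the condition on $N_C$ fails for an SCC $C$. Then $C$ contains a cycle. The matrices $N^{m^{(l)}}_C$ are finite, irreducible, and increase to $N_C$. So one of them has spectral radius $\lambda>1$. This follows by continuity if $N_C$ is finite. Otherwise, the product of the entries along some cycle tends to infinity, which gives the same conclusion.

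Let $h^{(0)}$ be $1$ on $C$ and $0$ elsewhere, and let $h^{(l+1)}=N^{m^{(l)}}h^{(l)}$. Each $h^{(l)}$ is positive on $C$. Comparing it with a positive eigenvector for $\lambda$ shows that
\begin{equation}\label{eq:diverge}
h^{(l)}_f\to\infty\qquad\text{for all }f\in C.
\end{equation}

Call a pair $(n,\varepsilon)$ with $0<\varepsilon\le1$ \emph{admissible} if $s_n(f(\vec\bot))\ge\varepsilon$ for all $f\in C$. Let $J(t)$ be the supremum of all $y\ge0$ for which there is a constant $K\ge 0$ such that
\[
s_n(t)\ge y\varepsilon-K\varepsilon^2\qquad\text{for all admissible }(n,\varepsilon).
\]
Clearly, $J(f(\vec\bot))\ge1$ for $f\in C$. Condition (R) with $b=\mathbf 0$ follows from $s_n\ge s_{n+1}$ and \eqref{eq:bellman}.

For (S), let $(y_1,K_1)$ and $(y_2,K_2)$ be such pairs for $t|_\pi$ and $t[\bot]_\pi$. The bound $\alpha+\beta-\alpha\beta$ of Lemma~\ref{lem:survival}(b) is monotonic on $[0,1]^2$. So we may replace $\alpha$ by $\min\{\alpha,y_1\varepsilon\}$ and $\beta$ by $\min\{\beta,y_2\varepsilon\}$. This yields
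\[
s_n(t)\ge(y_1+y_2)\,\varepsilon-(K_1+K_2+y_1y_2)\,\varepsilon^2,
\]
and (S) follows.

For $f\in C$, let $f(\vec\bot)\to\{p_1:t_1,\dots,p_k:t_k\}$ be the root step. Lemma~\ref{lem:lower} gives
\[
\sum\nolimits_jp_jJ(t_j)\ \ge\ \sum\nolimits_jp_j\I_l(t_j)\ =\ h^{(l+1)}_f
\]
for all $l$. By \eqref{eq:diverge}, the left-hand side is infinite. Hence there is a $K\ge1$ such that for all $f\in C$ and all admissible $(n,\varepsilon)$,
\[
s_{n+1}(f(\vec\bot))\ \ge\ \sum\nolimits_jp_j\,s_n(t_j)\ \ge\ 2\varepsilon-K\varepsilon^2 .
\]
Choose $\varepsilon=1/K$. Then $(0,\varepsilon)$ is admissible, and admissibility of $(n,\varepsilon)$ implies that of $(n+1,\varepsilon)$. By Lemma~\ref{lem:survival}(a), the basic term $f(\vec\bot)$ is not \AST.

\smallskip
Finally, consider a single term $t$. Only the rules reachable from its symbols can be applied. Conversely, if $f$ is reachable, some RST for $t$ reaches a term containing $f$ with positive probability. So by lifting, if $t$ is \AST{} then $f(\vec\bot)$ is \AST. The latter is all that was used for (ii)$\Rightarrow$(iii).
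\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:values}]
The conditions on the basic terms $g(v)$ are clearly necessary. They imply that all value terms are \AST{} or \SAST, respectively.

A value term that is not a value has exactly one redex. So on program terms, $\R$ is a switch scheme. Its procedures are the symbols $f_v$, and the other symbols $f_D$ are its switches. An $f_D$-step of $\widehat\R$ is simulated in $\R$ by evaluating $D$ completely, which takes at least one and almost surely finitely many steps. This proves the ``only if'' directions for all terms. For basic terms in (b), note in addition that $f_D(\vec\bot)$ is \SAST{} in $\widehat\R$ if all $f_v(\vec\bot)$ are.

(a) Let $\widehat\R$ be \AST, so that Thm.~\ref{thm:ast}(iv) holds for it. If $f_v$ has a rank in $\R$ and $a_{D,v}>0$, then $f_D$ has a rank in $\R$, by a finite evaluation path from $D$ to $v$. So by induction on the ranks in $\widehat\R$, all procedures have ranks in $\R$, and then all switches do.

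Given a potential $(\hat m,\hat h)$ of $\widehat\R$, define for all value terms $D$
\[
m_{f_D,i}=\sum\nolimits_va_{D,v}\,\hat m_{f_v,i},\qquad h_{f_D}=\sum\nolimits_va_{D,v}\,\hat h_{f_v}.
\]
The conditions of Def.~\ref{def:cert} hold with equality for switches. They also hold for procedures, because $(m,h)$ agrees with $(\hat m,\hat h)$ on procedures and is at most $(\hat m,\hat h)$ on the other symbols of $\widehat\R$. So $(m,h)$ is a potential of $\R$, and Lemmas~\ref{lem:critical} and~\ref{lem:closure} show that $\R$ is \AST.

(b) Let $(\hat m,\hat h)$ be the least runtime certificate of $\widehat\R$. Let $B\ge1$ bound $\edh(D)$ for the finitely many value terms $D$ in right-hand sides. Define $m$ as in (a), and let
\[
h_{f_D}=\edh(D)+B\sum\nolimits_va_{D,v}\,\hat h_{f_v}.
\]
For switches, the conditions for a runtime certificate hold with equality. We have $h=B\hat h$ on procedures and $h\le B\hat h$ on the other symbols of $\widehat\R$, so the conditions hold for procedures as well.

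If $\widehat\R$ is \SAST{} on basic terms, then $\hat h$ and hence $h$ are finite. If $\widehat\R$ is \SAST, then $\hat m$ and $m$ are finite too, by Cor.~\ref{cor:linear}. The claim now follows from Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:decide}]
For probabilistic pushdown automata, \AST{} \cite{EKM06,EY09} and finite expected runtime \cite{EKM05,WK23} are decidable in polynomial space. So we can check the conditions on the terms $g(v)$ in Thm.~\ref{thm:values}. Suppose that these terms are \AST.

The probabilities $a_{g(v),v'}$ are the least non-negative solution of a polynomial system \cite{EKM06}. It consists of $a_{g(v),v'}=\sum_jp_j\,a_{D_j,v'}$ for each rule $g(v)\to\{p_1:D_1,\dots,p_k:D_k\}$, where
\[
a_{g(D),v'}=\sum\nolimits_va_{D,v}\,a_{g(v),v'}
\]
and $a_{v,v'}$ is $1$ for $v=v'$ and $0$ otherwise. The least solution satisfies $\sum_{v'}a_{g(v),v'}=1$. So it is the only non-negative solution with these sums. Thus the probabilities of $\widehat\R$ are defined by an existential formula of polynomial size. Which of them are positive, and which symbols have ranks, can be computed by saturation in polynomial time.

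By Thm.~\ref{thm:runtime}, Cor.~\ref{cor:linear}, and Thm.~\ref{thm:ast}, it remains to check the existence of the following certificates.
\begin{itemize}
\item For \AST: for each defined $f$, a potential with $0<h_f<\infty$.
\item For \SAST: a runtime certificate with finite entries.
\item For \SAST{} on basic terms: a runtime certificate with finite $h$.
\item For $\edh(t)\le q$: a runtime certificate with $\I_{m,h}(t)\le q$.
\end{itemize}
We enumerate, for each entry of $(m,h)$, whether it is zero, positive and finite, or infinite. This determines which sides of the inequalities are infinite. The remaining conditions form an existential sentence over the reals. It has polynomial size if we use one auxiliary variable for each finite weight. Such sentences are decidable in polynomial space \cite{Can88}.
\end{proof}

For the last two proofs, a \emph{probabilistic automaton} has states $q_1,\dots,q_n$ with initial state $q_1$, a set of accepting states, and a rational stochastic matrix $P_i$ for each letter $\sy a_i$, where $1\le i\le k$. We use the following theorem \cite{CL89,MHC03}: no algorithm distinguishes automata that accept some word with probability at least $\nicefrac23$ (\emph{positive} instances) from automata that accept every word with probability at most $\nicefrac13$ (\emph{negative} instances).

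\begin{proof}[Proof of Thm.~\ref{thm:dup}]
Given an automaton, we take the following rules, where $\ell\to r$ abbreviates $\ell\to\{1:r\}$, $b\in\{\sy0,\sy1\}$, and $\bar b$ is the other bit.
\[
\begin{array}{ll}
\sy{coin}\to\{\half:\sy0,\ \half:\sy1\} & \sy{dup}(x)\to\sy{eq}(x,x)\\
\sy{eq}(b,b)\to\sy{yes} & \sy{eq}(b,\bar b)\to\sy{no}\\
\sy{gen}\to\sy t_0(\sy{dup}(\sy{coin})) & \sy t_i(\sy{yes})\to\sy t_{i+1}(\sy{dup}(\sy{coin}))\quad(0\le i<k)\\
\sy t_0(\sy{no})\to q_1 & \sy t_i(\sy{no})\to\sy a_i(\sy{gen})\quad(1\le i\le k)\\
\sy t_k(\sy{yes})\to\sy{fail} & \sy a_i(\sy{fail})\to\sy{fail}\\
\sy g\to\sy{out}(\sy{gen}) & \sy a_i(q)\to\{P_i(q,q'):q'\mid P_i(q,q')>0\}\\
\sy{out}(q)\to\sy c(\sy g,\sy g)\quad(q\text{ accepting}) & \sy{out}(q)\to\bot\quad(q\text{ not accepting})\\
\sy{out}(\sy{fail})\to\{\half:\sy c(\sy g,\sy g),\ \half:\bot\}
\end{array}
\]
The \emph{test} $\sy{dup}(\sy{coin})$ yields $\sy{yes}$ with probability $1$ if the coin is evaluated first, and with probability $\half$ if it is copied first.

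Call the evaluation of one occurrence of $\sy g$, up to its $\sy{out}$-step, a \emph{thread}. A thread first \emph{generates} a stack of letters that ends in $q_1$ or $\sy{fail}$. Each call of $\sy{gen}$ pushes a further letter with conditional probability at most $1-2^{-(k+1)}$. So each thread almost surely makes only finitely many steps.

After the generation, the thread has only one redex at a time. It runs the automaton on the stack, read from the inside, and creates two new threads or none. The probability of two is the acceptance probability of the generated word, or $\half$ in the case of $\sy{fail}$.

In a positive instance, fix a word $w$ with acceptance probability at least $\nicefrac23$. In each call of $\sy{gen}$, copy the coin first in the one test that leads towards $w$, and evaluate it first in all other tests. Then a thread generates $w$ with probability $2^{-(|w|+1)}$ and fails otherwise. So the threads form a Galton--Watson process with mean greater than~$1$, and $\sy g$ is not \AST.

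In a negative instance, take any RST with root $\sy g$. Number the threads in the order in which they finish generating. At that moment, we sample all remaining random choices of the thread in advance, which does not change the distribution of the run. Let $\xi_j\in\{0,2\}$ be the resulting number of children of the $j$-th thread. Given everything sampled before, $\xi_j=2$ has probability at most $\half$.

So $S_j=1+\sum_{i\le j}(\xi_i-1)$ is a supermartingale with steps $\pm1$. If $S_j=0$, then no further thread exists, so the sequence ends before it becomes negative. A non-negative supermartingale converges almost surely, so the sequence is almost surely finite. Hence there are only finitely many threads, and $\sy g$ is \AST.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:choice}]
Let $L\ge2$ be a common denominator of all transition probabilities. We take the rules
\[
\sy{start}\to\{1:\sy f(\sy b,\bot,\dots,\bot)\},\qquad \sy b\to\{1:\bot\},
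\]
and several rules of the form
\[
\sy f(x_1,\dots,x_n)\to\{\nicefrac1L:\sy f(u_1,\dots,u_n),\ 1-\nicefrac1L:\bot\}
\]
with constructor terms $u_j$. In the rule for the letter $\sy a_l$, the term $u_j$ contains exactly $L\cdot P_l(q_i,q_j)$ occurrences of each $x_i$. In one additional \emph{restart} rule, $u_1$ contains $2L$ occurrences of each $x_i$ with $q_i$ accepting and no other variables, and $u_j=\bot$ for $j>1$.

In every RST, the expected number of $\sy f$-steps from a basic term is at most $\sum_{l\ge0}L^{-l}\le2$. So all basic terms except $\sy{start}$ have expected derivation height at most~$2$.

In an RST with root $\sy{start}$, the nodes that contain $\sy f$ form a single path. At such a node, let $\nu_i$ be the probability of the node times the number of occurrences of $\sy b$ in the $i$-th argument. The row vector $\nu$ starts as $(1,0,\dots,0)$ and changes as follows.
\begin{itemize}
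\item The rule for $\sy a_l$ replaces $\nu$ by $\nu P_l$.
\item A restart moves twice the mass of the accepting states to $q_1$ and deletes the rest.
\item A $\sy b$-step removes exactly as much mass as it contributes to $\edl$.
\end{itemize}

In a positive instance, reading a suitable word and restarting multiplies the mass by at least $\nicefrac43$. Doing this $j$ times and then rewriting all occurrences of $\sy b$ gives $\edl\ge(\nicefrac43)^j$. So $\edh(\sy{start})=\infty$.

In a negative instance, consider a phase that begins with mass $M$ on $q_1$ and lasts until the next restart, if there is one. Letters preserve the total mass, so the $\sy b$-steps of this phase contribute at most $M$. After the word $w$ has been read, $\nu$ is at most $M$ times the state distribution of the automaton on $w$. So the next phase begins with mass at most $2M/3$. In total, the $\sy b$-steps contribute at most $\sum_{j\ge0}(\nicefrac23)^j=3$. Thus $\edh(\sy{start})\le1+2+3=6$.
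\end{proof}

\end{document}
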